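# Secure control of quantum teleportation and distillable GHZ entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Controlled quantum teleportation can be performed with biseparable states, even when the controller is only classically correlated with the users. We determine the resource needed when the control must also withstand a receiver who holds the purification of the shared state. For every finite-dimensional mixed state, such control is possible at a positive rate if and only if GHZ states can be distilled, and the optimal rate lies between the GHZ distillation rate and twice that rate. If sender–receiver entanglement is free, the optimal rate equals the distillable entanglement between the controller and the users. Bound entanglement with the controller therefore gives no control rate, even when it yields a secret key. For a single copy, we find the optimal control power of $K$-separable $N$-party states against an eavesdropper. It vanishes for three-party biseparable states and is positive for biseparable states of four or more parties.

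*Introduction.—*Teleportation [1] transfers a quantum state by means of entanglement and classical messages. In controlled quantum teleportation (CQT) [2], the transfer from Alice to Bob also needs the cooperation of a third party, Charlie. The original protocol uses a Greenberger–Horne–Zeilinger (GHZ) state, and Charlie's authority was long attributed to tripartite entanglement [3].

Barasiński, Arkhipov and Svozilík showed that biseparable states suffice [4]. Barasiński, Černoch and Lemr demonstrated this with photons [5], and concluded that classical correlations with the controller are enough to allow or forbid teleportation. Choi *et al.* later found the optimal allowed fidelity of $K$-separable states for any number of parties [6].

In these works the environment of the mixed state takes no part. Yet a supplier of noisy states may keep their purification and pass it to the receiver. Kenigsberg and Mor [7] considered cheating users and conjectured that control over $m$ qubits requires $m$ entangled qubits at the controller. They proved this for pure states with a separable user marginal and a controller who measures first. Gangopadhyay *et al.* [8] introduced an eavesdropper who helps an untrusted receiver. Beyond the case of maximal Bell violation, they evaluated one attack on depolarized GHZ states. GHZ distillability is known to follow when a three-qubit state is useful for teleportation between all pairs [9].

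To our knowledge, the states that permit secure control have not been characterized. One might expect bound entanglement to suffice, since it suffices for secret key [10] and for sharing classical secrets [11]. Reference [10] also builds controlled private channels from states that are bound entangled between the *users*.

In this paper we give the characterization, for arbitrary mixed states and arbitrary local operations and classical communication (LOCC). The main observation is that a controller who can block the receiver can also take the sender's place, by quantum state merging [12]. All results are analytical.

*The concept of secure controlled teleportation.—*Let Alice, Bob and Charlie share a finite-dimensional state $\sigma$ with purification $\psi_{ABCE}$. We write $\Phi_d$ for the maximally entangled state of Schmidt rank $d$, and take logarithms to base 2. Consider the supremum of the overlap with $\Phi_d$ that Alice and Bob can reach in three situations:

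- $f_d(\sigma)$: Charlie allows the teleportation, and all three parties use LOCC.
- $e_d(\sigma)$: Charlie refuses. An eavesdropper, Eve, measures $E$ and announces the result, and the users then apply LOCC.
- $g_d(\sigma)$: Charlie refuses, Bob holds $E$, and the users apply LOCC.

An overlap $x$ corresponds to the teleportation fidelity $F=(dx+1)/(d+1)$, and separable states reach exactly $x=1/d$ [13]. Hence $1/d\le e_d\le g_d$. No local action of a refusing Charlie changes the state of $ABE$.

The channel used in Ref. [5] is
$$\rho(p)=(1-p)\,|\mathcal G\rangle\langle\mathcal G|+p\,X_C|\mathcal G\rangle\langle\mathcal G|X_C,\qquad |\mathcal G\rangle=\tfrac{1}{\sqrt2}(|000\rangle+|111\rangle),$$
where $X_C$ flips Charlie's qubit. For this channel (Supplementary material, Sec. II),
$$f_2=1,\qquad e_2=g_2=\tfrac12+\sqrt{p(1-p)}.\tag{1}$$
At the biseparable point $p=1/2$, Eve restores perfect teleportation. Reference [5] argues that Charlie's refusal cannot be undone by eavesdropping. This is correct for an eavesdropper who learns only his measurement outcome, but it fails for one who holds $E$.

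The first theorem places this example in a general setting. For $N$ parties, everyone cooperates in $f_d$, and everyone except Charlie cooperates in $e_d$. A state is $K$-separable if it is a mixture of pure states that each factorize over $K$ nonempty blocks of parties. Biseparable means $K=2$.

**Theorem 1.** Let $N\ge3$ and $2\le K\le N$. Every $K$-separable $N$-party state satisfies
$$\min_{A,B,C}\,(f_d-e_d)\le\Big(1-\frac1d\Big)\binom{N-K+1}{3}\Big/\binom N3,\tag{2}$$
where the minimum runs over the choices of sender, receiver and refusing controller. Some $K$-separable state attains equality for every choice, and also attains the optimal allowed fidelity of Ref. [6]. For three-party biseparable states, $f_d\le e_d$ for every choice.

The proof is in Sec. III of the Supplementary material. For biseparable states the right side of (2) equals $(1-1/d)(N-3)/N$.

We next allow many copies of a state $\rho$ to be processed before use. Call a pair of positive rates $(R,\delta)$ *attainable* if LOCC maps turn $\rho^{\otimes n}$ into states $\sigma_n$ with
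$$f_{d_n}(\sigma_n)\to1,\qquad g_{k_n}(\sigma_n)\to0,\qquad d_n=2^{\lfloor nR\rfloor},\quad k_n=2^{\lceil n\delta\rceil}.\tag{3}$$
Thus $R$ qubits per copy can be teleported with permission, while $\delta$ qubits per copy cannot be teleported without it. The parties may keep all their records in $\sigma_n$. The system $E$ purifies $\sigma_n$, so it includes the environment of the source, the public messages and everything discarded.

We define two capacities, each set to zero if no positive value is possible:

- The *control capacity* $P(\rho)$ is the supremum of $R-\delta$ over attainable pairs.
- The *secure capacity* $Q(\rho)$ is the supremum of the $R$ for which $(R,\delta)$ is attainable for every $\delta>0$.

Clearly $Q\le P$. We write $P^*$ and $Q^*$ when the preparation of $\sigma_n$ may also consume unlimited ebits shared by Alice and Bob.

*Transferring the sender's role.—*Let $f_d^{BC}$ be defined like $f_d$, but with the final pair held by Bob and Charlie. The following single-copy statement drives the capacity results. Its constants do not depend on any dimension.

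**Theorem 2.** Let $0<\eta\le1$, and suppose that $g_k(\sigma)\le\eta^2$. Then for every integer $L\ge k\eta^{-8}$ and every $d$,
$$f_d^{BC}(\sigma\otimes\Phi_L^{AC})\ge f_d(\sigma)-5\sqrt\eta,\tag{4}$$
$$f_d^{BC}(\sigma)\ge\frac{f_d(\sigma)-5\sqrt\eta}{L}.\tag{5}$$

The idea is that $ABCE$ is pure. If Alice cannot distill much entanglement with $BE$, she can move her whole system to Charlie at a small entanglement cost. Charlie then runs both her part and his own part of the allowed protocol. The proof is in Sec. I of the Supplementary material.

*Capacity results.—*Let $D_{\rm GHZ}(\rho)$ be the optimal rate at which LOCC distills GHZ states from $\rho$. Let $D_C(\rho)$ be the two-way distillable entanglement across the cut $AB|C$.

**Theorem 3.** For every finite-dimensional tripartite state,
$$Q^*=P^*=D_C,\tag{6}$$
$$D_{\rm GHZ}\le Q\le P\le\min\{D_C,\;2D_{\rm GHZ}\}.\tag{7}$$
In particular, secure CQT has a positive rate if and only if the state is GHZ-distillable.

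*Proof.* We start with the lower bounds. For $R<D_{\rm GHZ}$, let $\sigma_n$ be the output of GHZ distillation. By Uhlmann's theorem, its purification is within $o(1)$ of $\lfloor nR\rfloor$ GHZ states times a state of $E$. That ideal state has $f_{d_n}=1$, and it is separable across $A|BE$ once $C$ is removed. Hence $f_{d_n}(\sigma_n)\to1$ and $g_{k_n}(\sigma_n)\le1/k_n+o(1)$ for every $\delta>0$. This gives $Q\ge D_{\rm GHZ}$.

With free ebits, Alice and Bob act as one laboratory and distill ebits with Charlie at any rate below $D_C$. One further free ebit turns each of these into a GHZ state. Thus $Q^*\ge D_C$.

For the upper bounds, let $(R,\delta)$ be attainable with $R>\delta$. Put
$$\eta_n=\max\Big\{\sqrt{g_{k_n}(\sigma_n)},\,\tfrac1n\Big\},\qquad \ell_n=\big\lceil\log(k_n\eta_n^{-8})\big\rceil=n\delta+O(\log n).$$
Since $\eta_n\to0$, Theorem 2 with $L=2^{\ell_n}$ gives two facts:

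(a) From $\sigma_n$ and $\ell_n$ ebits shared by Alice and Charlie, LOCC produces $\lfloor nR\rfloor$ ebits shared by Bob and Charlie, with vanishing error.

(b) From $\sigma_n$ alone, Bob and Charlie reach overlap at least $(1-o(1))2^{-\ell_n}$ with $\Phi_{d_n}$. For large $n$ this exceeds $1/d_n$.

A state whose overlap with $\Phi_d$ exceeds $1/d$ is distillable at a positive rate [14,15]. Fixing one large $n$ in (b) therefore shows that $D_C>0$. This remains true if free ebits were used, because they are local for the cut $AB|C$.

Now take $0<r<D_C$ and treat $AB$ as one party. Spend $\lceil\ell_n/r\rceil$ copies of $\rho$ on the $\ell_n$ ebits needed in (a), and $n$ copies on $\sigma_n$. This is a distillation protocol across $AB|C$, so
$$D_C\ge\frac{R}{1+\delta/r}.$$
Letting $r\to D_C$ gives $R-\delta\le D_C$. Hence $P\le P^*\le D_C$, which completes the proof of (6).

Finally, suppose that no free ebits are used. Bob can distill ebits with Alice by (3), and with Charlie by (b). One ebit of each kind yields a GHZ state, which Bob prepares locally and distributes by teleportation. Hence $D_{\rm GHZ}>0$.

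Take $0<r<D_{\rm GHZ}$. Each GHZ state can be converted into an Alice–Charlie ebit, so $\lceil\ell_n/r\rceil$ copies again supply the ebits for (a). Prepare $\sigma_n$ twice, and use one copy in the allowed protocol and the other in (a). This yields $\lfloor nR\rfloor$ GHZ states with vanishing error, so
$$D_{\rm GHZ}\ge\frac{R}{2+\delta/r}.$$
Letting $r\to D_{\rm GHZ}$ gives $R-\delta\le2D_{\rm GHZ}$. ∎

The upper bounds also hold when there is no preparation stage and the users may cheat from the outset. Let $D_{AB}$ be their distillation rate with Charlie's help. Let $D_{A|BE}$ be their rate without his help when Bob holds $E$.

**Corollary.** Every tripartite state satisfies
$$D_{AB}-D_{A|BE}\le\min\{D_C,\;2D_{\rm GHZ}\}.\tag{8}$$

*Proof.* The hashing inequality [16] and the purity of $ABCE$ give $D_{A|BE}\ge-H(A|BE)=H(A|C)$, where $H$ is the von Neumann entropy. State merging [12] moves Alice's system to Charlie with vanishing error at any ebit rate above $\max\{0,H(A|C)\}$. Thus, for $D_{A|BE}<\delta<R<D_{AB}$, fact (a) holds with $\sigma_n=\rho^{\otimes n}$ and $\ell_n=\lceil n\delta\rceil$. Fact (b) follows from (a) in the same way that (5) follows from (4). The rest of the proof of Theorem 3 is unchanged. ∎

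We now apply these results to three families of states.

*(i) Bound entanglement.* If the partial transpose of $\rho$ on $C$ is positive, then $D_C=0$ [17]. All four capacities vanish, and by (8) a receiver holding $E$ obtains the full allowed rate without Charlie.

For example, let Alice share an ebit with Bob, and let her share with Charlie an entangled state $\tau$ that has positive partial transpose and a positive key rate [10]. The total state is genuinely tripartite entangled. Indeed, every vector in its range contains the ebit as a factor, so a biseparable decomposition would make $\tau$ separable. Nevertheless, no way of locking the ebits with the key gives Charlie a positive control rate.

*(ii) The channel of Ref. [5].* With $h$ the binary entropy, the state $\rho(p)$ has
$$Q=P=Q^*=P^*=1-h(p).\tag{9}$$
Table I lists the values.

| Channel | $F_{\rm allowed}$ | $F_{\rm denied}$ | Secure qubits per copy |
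|---|---|---|---|
| $\rho(0)$, $\rho(1)$ | $1$ | $2/3$ | $1$ |
| $\rho(p)$ | $1$ | $\frac23\big(1+\sqrt{p(1-p)}\big)$ | $1-h(p)$ |
| $\rho(1/2)$ | $1$ | $1$ | $0$ |

Table I. Exact single-copy fidelities and secure capacities when the adversary holds the purification.

*(iii) Werner states.* The state $\rho_W=q|\mathcal G\rangle\langle\mathcal G|+(1-q)I/8$ is biseparable for $q\le3/7$ [18]. References [4,5] obtain CQT in the range $1/3<q\le3/7$, where the fidelity is $(1+q)/2\le5/7$. By Theorem 1, Eve can bypass this single-copy control completely.

Many copies behave differently. Theorem 3 and the distillability threshold of Dür, Cirac and Tarrach [19] give
$$Q(\rho_W)>0\iff q>1/5.$$
The biseparable states with $1/5<q\le3/7$ therefore support a teleportation network with asymptotically perfect fidelity and secure control, for every assignment of the three roles.

*Conclusions.—*Classical correlations let a controller switch teleportation on and off only as long as the environment is out of the users' reach. Against a receiver who holds the environment, secure control at a positive rate is equivalent to GHZ distillability. With free sender–receiver entanglement, each controlled qubit costs exactly one distillable ebit at the controller. In this adversarial model, that is an asymptotic form of the conjecture of Ref. [7], valid for mixed states and interactive protocols. The equivalence with GHZ distillability extends to any number of controllers (Supplementary material, Sec. III).

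Two questions remain open. We do not know whether the factor 2 in (7) can be lowered. We also do not know whether the capacity bounds survive when Eve can communicate with the users only classically. For such an eavesdropper we have proved only the single-copy statements (1) and (2).

## Supplementary material

### I. Proof of the transfer theorem

For a vector $\varphi$, let $\varphi_X$ be its reduced operator on $X$. Identity factors are omitted, and $(\cdot)_+$ denotes the positive part. Put $T=BE$, so that $\psi_{ATC}$ is pure, and restrict $T$ and $C$ to the supports of their reduced states.

The three lemmas adapt known tools, and we prove them in the form needed. The first is a version of the duality of smooth conditional entropies [20], obtained by the method of Nussbaum and Szkoła [21].

**Lemma 1.** For $\kappa>0$, the numbers
$$s={\rm Tr}\,(\psi_{AC}-\kappa^{-1}\psi_C)_+,\qquad s'={\rm Tr}\,(\psi_{AT}-\kappa\,\psi_T)_+$$
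satisfy $s+s'\le1$.

*Proof.* Let $M=\sum_ix_i|u_i\rangle\langle u_i|\ge0$ and $Y=\sum_jy_j|v_j\rangle\langle v_j|>0$ be spectral decompositions. Let $\Pi$ project onto the support of $(M-Y)_+$. Then
$$\begin{aligned}{\rm Tr}\,M-{\rm Tr}\,(M-Y)_+&={\rm Tr}\,M(1-\Pi)+{\rm Tr}\,Y\Pi\\&=\sum_{ij}\Big(x_i|\langle u_i|1-\Pi|v_j\rangle|^2+y_j|\langle u_i|\Pi|v_j\rangle|^2\Big)\\&\ge\sum_{ij}x_i|\langle u_i|v_j\rangle|^2\,\frac{y_j}{x_i+y_j}.\end{aligned}$$
The last step uses $x|a|^2+y|b|^2\ge xy|a+b|^2/(x+y)$.

Let $\Pi^T_\lambda$ and $\Pi^C_\mu$ be the spectral projectors of $\psi_T$ and $\psi_C$. The numbers $\pi(\lambda,\mu)=\langle\psi|\Pi^T_\lambda\Pi^C_\mu|\psi\rangle$ form a probability distribution. By the Schmidt decomposition, the spectral projector $\Pi^{AC}_\lambda$ of $\psi_{AC}$ acts on $\psi$ as $\Pi^T_\lambda$ does. Hence $\lambda\,{\rm Tr}\,\Pi^{AC}_\lambda\Pi^C_\mu=\pi(\lambda,\mu)$. The same holds with $T$ and $C$ exchanged.

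Applying the inequality above twice gives
$$1-s\ge\sum_{\lambda,\mu}\pi(\lambda,\mu)\frac{\mu}{\mu+\kappa\lambda},\qquad 1-s'\ge\sum_{\lambda,\mu}\pi(\lambda,\mu)\frac{\kappa\lambda}{\mu+\kappa\lambda}.$$
The two right sides add to 1. ∎

The next lemma is the smoothing construction of Datta and Renner [22].

**Lemma 2.** Let $\psi$ be a unit vector, let $Y>0$ act on a subsystem $X$, and put $\Delta=(\psi_X-Y)_+$. There is a vector $\varphi$ with $\|\varphi\|\le1$, $\varphi_X\le Y$ and ${\rm Re}\langle\psi|\varphi\rangle\ge1-{\rm Tr}\,\Delta$.

*Proof.* The operator $S=Y^{1/2}(Y+\Delta)^{-1/2}$ is a contraction. Put $\varphi=S\psi$. Since $\psi_X\le Y+\Delta$, we have $\varphi_X\le Y$. With $\bar S=(S+S^\dagger)/2\le1$,
$$1-{\rm Re}\langle\psi|\varphi\rangle\le{\rm Tr}\,(1-\bar S)(Y+\Delta)={\rm Tr}\,(Y+\Delta)-{\rm Tr}\,Y^{1/2}(Y+\Delta)^{1/2}\le{\rm Tr}\,\Delta.$$
The last step uses the operator monotonicity of the square root. ∎

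The third lemma is one-shot decoupling [12,23], with a discrete version of Gaussian random codes [24].

**Lemma 3.** Let $\varphi$ be a vector on $AXW$ with $\|\varphi\|\le1$ and $\varphi_{AX}\le\nu\,\tau_X$, where $\tau_X>0$ is a state. For every $k$ there is a one-way LOCC protocol from $A$ to $W$ whose isometric extension $U$ satisfies
$$\|U\varphi-\chi\otimes\Phi_k\otimes\varphi\|\le(k\nu)^{1/4}.$$
Here $\chi$ is a unit vector on the record of the message, and the two parties share $\Phi_k$. In the last factor, the holder of $W$ also holds $A$.

*Proof.* Let $G:A\to\mathbb C^k$ be a random matrix with independent entries. Each entry is $0$ with probability $1/2$, and takes each of the four values $i^j\sqrt{2/k}$ with probability $1/8$. Then $\mathbb E\,G^\dagger G=1$. The operators $\sqrt{p_G}\,G$, with $p_G$ the probability of $G$, therefore define a measurement for Alice.

For entry labels $a,b,c,e$ we have
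$$\mathbb E\,G_a\bar G_bG_c\bar G_e=(\delta_{ab}\delta_{ce}+\delta_{ae}\delta_{cb})/k^2.$$
For a Hermitian $Z$ on $AX$ with $Z_X={\rm Tr}_AZ$, it follows that
$$\mathbb E\,GZG^\dagger=\tfrac{1}{k}1_k\otimes Z_X,\qquad \mathbb E\,{\rm Tr}\,(GZG^\dagger)^2=\tfrac1k{\rm Tr}\,Z_X^2+{\rm Tr}\,Z^2.$$
Hence $\mathbb E\|GZG^\dagger-\tfrac1k1_k\otimes Z_X\|_2^2={\rm Tr}\,Z^2$.

Choose $Z=\tau_X^{-1/4}\varphi_{AX}\tau_X^{-1/4}$. The hypothesis gives ${\rm Tr}\,Z^2\le\nu\,{\rm Tr}\,\varphi_{AX}\le\nu$. Put $\alpha_G=G\varphi_{AX}G^\dagger$ and $\beta=\tfrac1k1_k\otimes\varphi_X$. The Hölder and Jensen inequalities give
$$\mathbb E\|\alpha_G-\beta\|_1\le\sqrt k\;\mathbb E\big\|\tau_X^{-1/4}(\alpha_G-\beta)\tau_X^{-1/4}\big\|_2\le\sqrt{k\nu}.$$

The vectors $G\varphi$ and $\Phi_k\otimes\varphi$ purify $\alpha_G$ and $\beta$. By Uhlmann's theorem and the Powers–Størmer inequality, there is an isometry $V_G$ on $W$ with
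$$\|V_GG\varphi-\Phi_k\otimes\varphi\|^2\le\|\sqrt{\alpha_G}-\sqrt\beta\|_2^2\le\|\alpha_G-\beta\|_1.$$
Take $U=\sum_G\sqrt{p_G}\,|G\rangle\otimes V_GG$ and $\chi=\sum_G\sqrt{p_G}\,|G\rangle$, and average over $G$. ∎

*Proof of Theorem 2.* Set $\kappa=k\eta^{-4}$, and let $s,s'$ be as in Lemma 1.

*Step 1: security forces $s'$ to be small.* Lemma 2 gives a vector $\varphi$ with $\varphi_{AC}\le\kappa^{-1}\psi_C$ and ${\rm Re}\langle\psi|\varphi\rangle\ge1-s$. Apply Lemma 3 with $X=C$, $W=T$ and $\nu=1/\kappa$. This gives a protocol $U$ that does not involve Charlie and has error at most $\eta$ on $\varphi$.

Run this protocol on $\psi$. The vector $t=\chi\otimes\Phi_k\otimes\varphi$ has norm at most 1, and
$${\rm Re}\langle t|U\psi\rangle\ge{\rm Re}\langle U\varphi|U\psi\rangle-\eta\ge1-s-\eta.$$
Since $t$ lies in the range of the projector onto $\Phi_k$, we obtain $\sqrt{g_k}\ge1-s-\eta$. The hypothesis $g_k\le\eta^2$ and Lemma 1 now give $s'\le1-s\le2\eta$.

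*Step 2: Alice's system moves to Charlie.* Lemma 2 gives a vector $\varphi'$ with $\varphi'_{AT}\le\kappa\psi_T$ and $\|\psi-\varphi'\|\le\sqrt{2s'}\le2\sqrt\eta$. Let Alice and Charlie share $\Phi_L$ on additional systems $\bar A\bar C$. The reduced operator of $\varphi'\otimes\Phi_L$ on $A\bar AT$ is at most $(\kappa/L)\psi_T$.

Apply Lemma 3 with sender $A\bar A$, $X=T$, $W=C\bar C$ and output dimension 1. Its error is at most $(\kappa/L)^{1/4}\le\eta$. By the triangle inequality, the resulting protocol $U'$ satisfies
$$\|U'(\psi\otimes\Phi_L)-\chi'\otimes\psi\otimes\Phi_L\|\le4\sqrt\eta+\eta\le5\sqrt\eta,$$
where Charlie holds $A$ in the second vector.

*Step 3: Charlie plays both roles.* The output is within trace distance $5\sqrt\eta$ of $\sigma$, with $A$ and $C$ both in Charlie's laboratory. He runs Alice's part and his own part of any allowed protocol. This proves (4).

The isotropic state $\omega_L$ with overlap $1/L$ with $\Phi_L$ is separable [14], so it can be prepared by LOCC. It also satisfies $\omega_L\ge|\Phi_L\rangle\langle\Phi_L|/L$. Using it in place of $\Phi_L$ proves (5). ∎

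### II. The two noisy GHZ channels

With $\phi^\pm=(|00\rangle\pm|11\rangle)/\sqrt2$, a purification of $\rho(p)$ is
$$\psi=\tfrac1{\sqrt2}\big(|\phi^+\rangle|+\rangle_C|\epsilon_+\rangle_E+|\phi^-\rangle|-\rangle_C|\epsilon_-\rangle_E\big),\qquad |\epsilon_\pm\rangle=\sqrt{1-p}\,|0\rangle\pm\sqrt p\,|1\rangle.$$
Charlie's measurement in the basis $|\pm\rangle$ gives $f_2=1$. Eve's measurement in the same basis identifies the Bell state with probability $\frac12+\sqrt{p(1-p)}$. This is a lower bound on $e_2$.

For the converse, trace out $C$ in the computational basis. The state of $A|BE$ is then a mixture of two pure states, each with Schmidt weights $(1-p,p)$. The overlap with $\Phi_2$ reachable by LOCC is at most half the trace norm of the partial transpose [25]. By convexity, $g_2\le\frac12(\sqrt{1-p}+\sqrt p)^2$. This proves (1).

Across $AB|C$, the state $\rho(p)$ is a mixture of two Bell states with weights $1-p$ and $p$. Hence $D_C=1-h(p)$ [15,26].

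The standard hashing argument distills GHZ states at the same rate. The state of $n$ copies is a mixture of vectors proportional to $\sum_x|x,x,x\oplus z\rangle$, where the bits of $z$ are independent and equal 1 with probability $p$. All three parties measure the syndrome of a linear code of rate below $1-h(p)$ that corrects $z$ with probability tending to one. Comparing outcomes reveals the syndrome of $z$, and Charlie corrects it. What remains is the uniform superposition of $|x,x,x\rangle$ over a coset, which is locally equivalent to one GHZ state per encoded bit. Theorem 3 now gives (9).

For $\rho_W$ we recall the argument behind Ref. [19]. Put $a=q/2$ and $b=(1-q)/8$. If $q\le1/5$, then $a\le b$ and every partial transpose is positive, so $Q=0$.

If $q>1/5$, each party applies the filter $|0\rangle\langle0\cdots0|+|1\rangle\langle1\cdots1|$ to $t$ copies. This raises every matrix element to the power $t$. After one party is projected onto $|+\rangle$, the other two hold a state with coherence $a^t$ between $|00\rangle$ and $|11\rangle$, and weight $2b^t$ on each of $|01\rangle$ and $|10\rangle$, up to normalization. For large $t$ we have $a^t>2b^t$, so this two-qubit state is entangled and hence distillable [17]. The same holds for every pair, so $D_{\rm GHZ}>0$.

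### III. Networks with more parties

*Proof of Theorem 1.* Write $\rho=\sum_jp_j|\psi_j\rangle\langle\psi_j|$, where each $\psi_j$ factorizes over $K$ blocks. Let $f_d^0$ be the optimal overlap with neither Charlie nor Eve taking part. The function $f_d$ is convex, and Eve can measure and announce $j$ [27]. Therefore
$$f_d(\rho)-e_d(\rho)\le\sum_jp_j\big[f_d(\psi_j)-f_d^0(\psi_j)\big].$$
There are three cases for each term:

1. If $A$ and $B$ lie in different blocks, both overlaps equal $1/d$.
2. If they share a block that excludes $C$, Alice can prepare a copy of the other blocks and play their parts. The two overlaps again coincide.
3. If $A$, $B$ and $C$ share a block, the difference is at most $1-1/d$.

Hence $f_d-e_d\le(1-1/d)\,w_{ABC}$, where $w_{ABC}$ is the total weight of the third case. For $N=3$ and $K=2$ this weight is zero.

Since $\binom u3+\binom v3\le\binom{u+v-1}3$ for $u,v\ge1$, a partition into $K$ blocks has at most $\binom{N-K+1}3$ triples inside blocks. Averaging $w_{ABC}$ over all triples proves (2).

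For equality, choose a uniformly random set $S$ of $N-K+1$ parties. Give them a $d$-level GHZ state, give the others $|0\rangle$, and give everyone a classical copy of the label $S$. This state is $K$-separable. Once Charlie is traced out, $E$ holds only one more classical copy of $S$.

If $A,B\in S$, Fourier-basis measurements by the other members of $S$ give $\Phi_d$. If Charlie belongs to $S$ and refuses, the remaining state is fully separable. If $A$ or $B$ lies outside $S$, the optimal overlap is $1/d$. Thus
$$f_d=\tfrac1d+\big(1-\tfrac1d\big)\Pr[A,B\in S],\qquad e_d=\tfrac1d+\big(1-\tfrac1d\big)\Pr[A,B\in S,\ C\notin S].$$
Their difference is the right side of (2). The allowed teleportation fidelity is
$$\frac2{d+1}+\frac{d-1}{d+1}\,\frac{(N-K+1)(N-K)}{N(N-1)},$$
which is the optimal value found in Ref. [6]. ∎

*Several controllers.* Suppose that there are $m$ controllers and that each must have a veto. For each $i$, we impose the second condition in (3) with Bob holding $E$ and the systems of all controllers except $C_i$. Let $Q_m$ be the resulting secure capacity, and let $D_{\rm GHZ}$ now refer to $(m+2)$-party GHZ states. Then
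$$D_{\rm GHZ}\le Q_m\le(m+1)\,D_{\rm GHZ}.$$

The lower bound follows as in Theorem 3, because removing any one party from a GHZ state leaves a fully separable state.

For the upper bound, repeat the proof of Theorem 2 for each $i$, with $C=C_i$ and with $T$ containing every system except $A$ and $C_i$. Facts (a) and (b) then hold for Bob and each controller. By (b) and (3), Bob can distill ebits with every other party, so $D_{\rm GHZ}>0$.

Now use $m+1$ copies of $\sigma_n$, one for each of Bob's partners. Distill the auxiliary ebits for the $m$ transfers from further copies of $\rho$, at a rate $r<D_{\rm GHZ}$. This gives
$$D_{\rm GHZ}\ge\frac{R}{m+1+m\delta/r}.$$
Letting $\delta\to0$ completes the proof.
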